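\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\ve{\varepsilon}
\def\dl{\delta}
\def\al{\alpha}
\def\si{\sigma}
\def\om{\omega}
\def\ho{\hat\omega}
\def\Om{\Omega}
\def\vk{\varkappa}
\def\Lb{\underline L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}

\begin{document}

\title[Short pulses of optimal size in four dimensions]{Global smooth solutions to 4D quasilinear wave equations with short pulse data of optimal size}
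\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study general 4D quasilinear wave equations with short pulse data of width $\dl$ and amplitude $\dl^{2-\ve}$. Under the first null condition and an over-determined second order outgoing constraint, Ding, Xin and Yin obtained global smooth solutions for $\ve\le\frac7{432}$. We obtain them in the optimal range $\ve<\frac12$, under the first order outgoing constraint alone. At $\ve=\frac12$ the solution is still global if the profile lies below an explicit threshold and $(\p_t+\p_r)^2\phi=o(\dl^{1/2})$ initially, and both conditions are sharp. Under null conditions up to order $k$ and a further condition that is automatic for rotation invariant equations, the range extends to $\ve<\frac k{k+1}$. For rotation invariant equations this gives a necessary and sufficient condition for global existence for every $\ve\in(0,1)$.
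\end{abstract}

\maketitle

\begin{quote}
{\bf Keywords:} Quasilinear wave equations, short pulse initial data, null conditions, critical exponent, focusing, global existence
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem and main results}

This paper concerns the equation
\begin{equation}\label{eq}
\sum_{\al,\beta=0}^4g^{\al\beta}(\phi,\p\phi)\p^2_{\al\beta}\phi=0,\qquad (t,x)\in[1,\infty)\times\mathbb R^4.
\end{equation}
The symmetric matrix $(g^{\al\beta})$ is smooth and Lorentzian on an open neighbourhood $\mathcal U$ of the origin, with $g(0,0)=m=\mathrm{diag}(-1,1,1,1,1)$ and $g^{00}\equiv-1$. A solution is a smooth function $\phi$ satisfying \eqref{eq} with $(\phi,\p\phi)\in\mathcal U$. Small, smooth, compactly supported data produce global solutions with no condition on $g$ (see \cite[Chapter 6]{H}). This is no longer so for the short pulse data, which go back to Christodoulou \cite{C2}:
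\begin{equation}\label{data}
\phi|_{t=1}=\dl^{2-\ve}\phi_0\Big(\frac{r-1}\dl,\om\Big),\qquad
\p_t\phi|_{t=1}=\dl^{1-\ve}\phi_1\Big(\frac{r-1}\dl,\om\Big).
\end{equation}
Here $r=|x|$, $\om=x/r$, $\ve<1$ is fixed and $\dl>0$ is small, so that $\p^2\phi$ is large when $\ve>0$. The profiles $\phi_j(s,\om)$ are supported in $[-1,0]\times\mathbb S^3$. They may depend on $\dl$ but stay bounded in $C^\infty$. The lifespan of the solution is denoted by $T_\dl$.

Write $L=\p_t+\p_r$, and let $\Om$ be any of the rotations $\Om_{ij}=x^i\p_j-x^j\p_i$. For a function $v$ on the initial shell, $v=O(\gamma)$ means that $|(\dl\p_r)^j\Om^lv|\le C_{jl}\gamma$ for all $j,l$, and $v=o(\gamma)$ means that $v=O(\vk\gamma)$ with $\vk=\vk(\dl)\to0$ as $\dl\to0$. With $\ho=(-1,\om)$, set
\begin{equation}\label{Gb}
G(\lambda,\om)=g^{\al\beta}(0,\lambda\ho)\ho_\al\ho_\beta,\qquad
b_i(\lambda,\om)=(\delta_{ij}-\om_i\om_j)g^{j\beta}(0,\lambda\ho)\ho_\beta .
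\end{equation}
Both vanish at $\lambda=0$. Let $G_j(\om)$ be the coefficient of $\lambda^j$ in the Taylor series of $G$. The \emph{$j$-th null condition} is $G_j\equiv0$.

Ding, Xin and Yin \cite{DXY} asked whether the appropriate null conditions give global solutions of \eqref{eq}--\eqref{data}, and whether they are also necessary (Problems (A) and (B) there). They proved global existence under the first null condition when $\ve=\ve_0/3$, $0<\ve_0\le\frac7{144}$, and
\begin{equation}\label{old}
|L^j\Om^l\p^\al\phi(1,x)|\lesssim\dl^{2-\ve_0-|\al|},\qquad j=0,1,2 .
\end{equation}
They point out that this range is not optimal and that \eqref{old} is over-determined. Larger ranges have been obtained in lower dimensions for narrower classes of equations. The 3D model $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ is treated in \cite{DLY,LY}, following \cite{MY}, and the 2D Chaplygin gas in \cite{DXY1}. For 2D equations with $g=g(\p\phi)=m+O(|\p\phi|^k)$, $k\ge2$, which satisfy the $k$-th null condition, \cite{DXY2} treats global existence for $\ve<\frac k{k+1}$. The paper \cite{DXY3} treats blowup for larger $\ve$, and for large profiles at $\ve=\frac k{k+1}$. Semilinear systems and the relativistic membrane equation are studied in \cite{MPY,WW} under outgoing constraints of high order. For the general equation \eqref{eq} we know of no improvement on \cite{DXY}.

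Our first result needs only the first order constraint
\begin{equation}\label{first}
L\phi|_{t=1}=O(\dl^{2-\ve}),
\end{equation}
which holds for any $\phi_0$ if $\phi_1=-\p_s\phi_0$. For $k\ge0$ define
\begin{equation}\label{M}
\cM_k=\frac1{3k+1}\max_{s,\om}\Big\{-G_{k+1}(\om)\,\p_s\big[(\p_s\phi_0)^{k+1}\big]\Big\}\ge0 .
\end{equation}

\begin{theorem}\label{T1}
Let \eqref{eq} satisfy the first null condition, and let the data \eqref{data} satisfy \eqref{first}. Then the solution is global for all small $\dl$ in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\ve<\frac12$;
\item[(ii)] $\ve=\frac12$, $L^2\phi|_{t=1}=o(\dl^{1/2})$ and $\limsup_{\dl\to0}\cM_1<1$.
\end{enumerate}
Case {\rm(ii)} includes all data with $\ve=\frac12$, $\phi|_{t=1}=o(\dl^{3/2})$ and $L\phi|_{t=1}=o(\dl^{3/2})$.
\end{theorem}

This follows from the case $k=1$ of a more general theorem. For an integer $k\ge0$ consider the condition
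\begin{equation}\label{Nk}
G(\lambda,\om)=O(|\lambda|^{k+1}),\qquad b(\lambda,\om)=O(|\lambda|^{(k+1)/2})\qquad(\lambda\to0).
\end{equation}
For $k=0$ it is empty, and for $k=1$ it is exactly the first null condition. We also allow a smooth tail behind the pulse:
\begin{equation}\label{data2}
\phi|_{t=1}=\dl^{2-\ve}\phi_0(s,\om),\qquad
\p_t\phi|_{t=1}=\dl^{1-\ve}\phi_1(s,\om)+\dl^{2-\ve}\chi(s)\phi_2(x),\qquad s=\frac{r-1}\dl .
\end{equation}
Here $\chi$ is a fixed smooth function equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$, and $\phi_2$ is bounded in $C^\infty(\mathbb R^4)$. The outgoing constraint is
\begin{equation}\label{second}
L^2\phi|_{t=1}=O(\vk\dl^{1/2}),\qquad 0<\vk=\vk(\dl)\le\dl^{1/2-\ve}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{Nk} and $0\le\ve\le\frac k{k+1}$. If $\ve=\frac k{k+1}$, assume also that $\limsup_{\dl\to0}\cM_k<1$. Let the data \eqref{data2} satisfy \eqref{second}, where either
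\[
{\rm(a)}\quad\vk|\ln\dl|\to0,\qquad\text{or}\qquad{\rm(b)}\quad\vk\to0,\ \ \ve\le\tfrac12,\ \ \phi_2=0 .
\]
Then for small $\dl$ there is a global solution $\phi\in C^\infty([1,\infty)\times\mathbb R^4)$. With $\eta=\dl^{1-\ve}+\vk$ and $C$ independent of $\dl$, it satisfies
\begin{equation}\label{decay}
|\phi|\le C\eta\dl|\ln\dl|\,t^{-1},\qquad|\p\phi|\le C\eta\,t^{-3/2}.
\end{equation}
\end{theorem}

We call \eqref{eq} \emph{rotation invariant} if $g^{\al\beta}(\phi,\p\phi)\xi_\al\xi_\beta$ is unchanged when the same rotation of $\mathbb R^4$ acts on $\nabla_x\phi$ and on $(\xi_1,\dots,\xi_4)$. Then $G$ does not depend on $\om$. Also $b=0$, since $b$ is orthogonal to $\om$ and is fixed by all rotations that fix $\om$. The next theorem shows that the exponent, the threshold and the constraint are sharp.

\begin{theorem}\label{T3}
{\rm(i)} Let \eqref{eq} be rotation invariant and satisfy \eqref{Nk} with $G_{k+1}\ne0$. Let the data \eqref{data2} be radial and satisfy \eqref{first}, with $\phi_0\not\equiv0$ independent of $\dl$. If $\frac k{k+1}<\ve<1$, or if $\ve=\frac k{k+1}$ and $\cM_k>1$, then $T_\dl<\infty$ for small $\dl$.

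{\rm(ii)} There are a rotation invariant equation with $G\equiv0$ and data \eqref{data}, with $\ve=\frac12$ and $\phi_0=0$, such that \eqref{first} holds, $L^2\phi|_{t=1}=O(\dl^{1/2})$, and $T_\dl<\infty$ for small $\dl$.
\end{theorem}

\begin{remark}
For $0<\ve_0<\frac32$, condition \eqref{old} gives \eqref{second} with $\vk=\dl^{3/2-\ve_0}$. So the global existence theorem of \cite{DXY} holds for all $\ve_0<\frac32$ instead of $\ve_0\le\frac7{144}$, and the powers of $\dl$ and $t$ in \eqref{decay} are at least as good as those obtained there. It is false for $\ve_0=\frac32$: by Lemma \ref{Ldata}, the data of Theorem \ref{T3}(i) with $k=1$, $\ve=\frac12$ and $\phi_2=0$ satisfy \eqref{old}.
\end{remark}

\begin{remark}
The power $\dl^{1/2}$ in \eqref{second} comes from focusing. The data contain an incoming pulse with gradient of size $\vk\dl^{3/2}$, which is amplified by $\dl^{-3/2}$ when it reaches $x=0$ at $t\approx2$. Focusing of semilinear pulses is studied in \cite{CR}. Condition \eqref{second} with (a) puts no restriction on $\phi_0$. By Lemma \ref{Lexist} it is met by a suitable choice of $\phi_1$ and $\phi_2$, and one can take $\phi_2=0$ if $\ve<\frac34$.
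\end{remark}

\begin{remark}
The condition on $b$ in \eqref{Nk} is automatic if $k\le1$, if \eqref{eq} is rotation invariant, or if $g(0,\p\phi)=m+O(|\p\phi|^k)$. For a Lagrangian $\mathcal L(\p\phi)=O(|\p\phi|^2)$ it follows from the condition on $G$. Indeed, the latter means $\mathcal L(\lambda\ho)=O(\lambda^{k+2})$, and differentiation in $\om$ and $\lambda$ gives $b=O(\lambda^k)$. We do not know whether the condition on $b$ can be dropped for $k\ge2$, or whether the logarithm in (a) is needed. Blowup is proved here only in the radial setting.
\end{remark}

For rotation invariant equations the two questions of \cite{DXY} now have the following answer.

\begin{corollary}\label{C1}
Let \eqref{eq} be rotation invariant and $0<\ve<1$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every family of data \eqref{data2} satisfying \eqref{second} with $\vk|\ln\dl|\to0$ has global solutions for small $\dl$.
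\item[(2)] The $j$-th null condition holds for all integers $1\le j\le\frac1{1-\ve}$.
\end{enumerate}
\end{corollary}

The three models considered in \cite{DXY} are rotation invariant. The potential equation of the Chaplygin gas,
\[
\p_t^2\phi+2\p_i\phi\,\p^2_{ti}\phi+\p_i\phi\,\p_j\phi\,\p^2_{ij}\phi=(1+2\p_t\phi+|\nabla\phi|^2)\Delta\phi,
\]
and the relativistic membrane equation have $G\equiv0$. The nonlinear membrane equation $\p_t^2\phi=\operatorname{div}\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)$ has $G=(1+\lambda^2)^{-3/2}-1$. Hence:

\begin{corollary}
Consider data \eqref{data2} satisfying \eqref{second} with $\vk|\ln\dl|\to0$, and let $\dl$ be small. For the 4D Chaplygin gas and the 4D relativistic membrane equation the solution is global for every $\ve\in(0,1)$. For the 4D nonlinear membrane equation it is global if $\ve<\frac12$, or if $\ve=\frac12$ and $\limsup\max(\p_s\phi_0\,\p_s^2\phi_0)<\frac43$. Neither $\frac12$ nor $\frac43$ can be increased.
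\end{corollary}

\subsection{Sketch for the proof of Theorem \ref{T2}}

As in \cite{MPY,DXY}, we treat separately a thin domain $\cA$ along the cone $t=r$ and the interior $\cB$, and we connect them by transport equations along light rays. We do not use the optical function of \cite{C1}, on which \cite{DXY} relies.

\subsubsection{Estimates in $\cA$}
We use the variable $s=(r-t)/\dl$ and give angular derivatives the weight $\dl^{1/2}$. This is the parabolic scaling of Klainerman and Rodnianski \cite{KR}. Under \eqref{Nk} the rescaled equation has bounded coefficients up to and including $\ve=\frac k{k+1}$. An energy estimate with the weight $e^{Ks}$, a form of Alinhac's ghost weight \cite{A}, then controls high derivatives by low ones without any smallness. The low derivatives are found by comparison with a Burgers profile, as in the geometric optics of pulses \cite{AR}. This is where $\cM_k$ enters.

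\subsubsection{Estimates in $\cB$}
Behind the pulse the solution is smooth in the incoming direction, and it is rough only across the incoming cone $t+r=2$. We therefore centre Klainerman's vector fields \cite{K} at the focus $(2,0)$, and give translations the weight $\dl$. With respect to these fields the interior problem is a small data problem at scale $\dl$, of size $\eta$. The dependence of $g$ on $\phi$ is handled with weights in $t-r$, as in \cite{Li}.

\subsection{Organization of the paper}
Section \ref{S2} derives the rescaled equation, and Section \ref{S3} discusses the constraints on the data. Sections \ref{S4} and \ref{S5} contain the estimates in $\cA$. Section \ref{S6} bounds the energy that enters $\cB$. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S7}, and Theorem \ref{T3} and Corollary \ref{C1} in Section \ref{S8}.

\subsection{Notations}
Repeated indices are summed. Implicit constants do not depend on $\dl$ or on the length of the time interval. We put
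\begin{gather*}
a=\dl^{1-\ve},\qquad\theta=a^{k+1}/\dl,\qquad\si=a+\dl^{1/2},\qquad\ell=t-1+\dl,\qquad s=(r-t)/\dl,\\
h=g-m,\qquad\Phi=(\phi,\p\phi),\qquad\Lb=\p_t-\p_r,\qquad\slashed\nabla_i=\om_j\Om_{ji},\qquad\Delta_\om=\sum_{i<j}\Om_{ij}^2,\\
s_-(t)=-2-t^{-1/2},\qquad\cA=\{s_-(t)\le s\le0\},\qquad\cB=\{s\le-2\},\qquad\cC=\{s=-2\}.
\end{gather*}
These sets are always restricted to $1\le t<T_\dl$. In the coordinates $(t,s,\om)$ the field $L$ is the derivative in $t$, $\p_s=\dl\p_r$, and $\dl\Lb=\dl L-2\p_s$. The letter $Z$ stands for any of $D=\ell L$, $\p_s$, $\Om$, and $|Z^{\le n}V|=\sum_{|I|\le n}|Z^IV|$. The operators $D^j$ and $\ell^jL^j$, $j\le n$, span the same space over the constants. We fix an integer $m_0$ with $(\si|\ln\dl|)^{m_0}\le\dl$ for small $\dl$.

We use the standard local theory \cite[Section 6.4]{H}. The local solution is unique and vanishes for $r\ge t$. It extends past a finite time $T$ if, on $[1,T)$, $\Phi$ stays in a small fixed neighbourhood of the origin and the derivatives of $\phi$ up to order three are bounded.

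In Sections \ref{S2}--\ref{S7} we assume \eqref{Nk} and $0\le\ve\le\frac k{k+1}$, so that $\dl\le a$ and $\theta\le1$. In Sections \ref{S4}--\ref{S7} all the hypotheses of Theorem \ref{T2} are in force.

\section{The rescaled equation near the light cone}\label{S2}

For $-3\le s\le0$ write
\begin{equation}\label{U}
\phi=a\dl r^{-3/2}U(t,s,\om),\qquad p=\p_sU,\qquad q=LU .
\end{equation}
Label the six rotations by $A=2,\dots,7$ and set
\[
e_0=L,\qquad e_1=\p_s,\qquad e_A=\dl^{1/2}r^{-1}\Om_A,\qquad W=(U,e_0U,\dots,e_7U).
\]
The indices $\mu,\nu$ run from $0$ to $7$. We have $[e_0,e_A]=-r^{-1}e_A$ and $[e_1,e_A]=-\dl r^{-1}e_A$.

\begin{definition}
A family of functions $f=f_\dl(t,s,\om,W)$ is \emph{admissible} if, for every $M$ and all small $\dl$, it is smooth on $\{t\ge1,\ -3\le s\le0,\ |W|\le M\}$, and it and each of its derivatives with respect to $t\p_t,\p_s,\Om,\p_W$ are bounded there uniformly in $\dl$. The letter $f$ denotes admissible functions, which may change at each occurrence, and $f\cdot(y_1,\dots,y_j)$ denotes $\sum f_iy_i$.
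\end{definition}

Put $Y_0=L$ and $Y_i=r^{-1}\slashed\nabla_i$, so that $\p_\al=\dl^{-1}\ho_\al\p_s+Y_\al$. Then
\begin{equation}\label{Phi}
\Phi=(0,\lambda\ho)+ar^{-3/2}\Big(\dl U,\ \dl q,\ \dl^{1/2}v-\frac{3\dl}{2r}U\om\Big),\qquad\lambda=ar^{-3/2}p,
\end{equation}
where $v=\dl^{1/2}r^{-1}\slashed\nabla U$ is linear in the $e_AU$ and orthogonal to $\om$. We differentiate once more and use
\begin{equation}\label{box}
r^{3/2}\Box(r^{-3/2}V)=-L\Lb V+r^{-2}(\Delta_\om-\tfrac34)V,\qquad\Box=-\p_t^2+\Delta .
\end{equation}
Equation \eqref{eq}, multiplied by $r^{3/2}/a$, becomes
\begin{equation}\label{full}
\begin{split}
&(2\p_s-\dl L)q+\dl r^{-2}(\Delta_\om-\tfrac34)U+\dl^{-1}h^{\al\beta}\ho_\al\ho_\beta\,\p_sp\\
&\qquad+2h^{\al\beta}\ho_\al Y_\beta p+\dl h^{\al\beta}Y_\al Y_\beta U=h^{\al\beta}f_{\al\beta}\cdot(p,\dl U,\dl q,\dl^{1/2}e_AU),
\end{split}
\end{equation}
with $f_{\al\beta}$ independent of $W$. Formulas \eqref{Phi}--\eqref{full} hold for every $\ve$.

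\begin{lemma}\label{Leq}
The function $U$ satisfies
\begin{equation}\label{wave}
\cP U:=\cG^{\mu\nu}e_\mu e_\nu U=t^{-3/2}f\cdot(ap,\dl U,\dl q,\dl^{1/2}e_AU),
\end{equation}
where $\cG^{\mu\nu}(t,s,\om,W)$ is symmetric and
\begin{equation}\label{coef}
\begin{gathered}
\cG^{00}=-\dl,\qquad\cG^{01}=1+at^{-3/2}f,\qquad\cG^{0A}=a\dl^{1/2}t^{-3/2}f,\\
\cG^{AB}=\delta_{AB}+at^{-3/2}f,\qquad\cG^{1A}=t^{-3/2}f,\\
\cG^{11}=\theta t^{-3(k+1)/2}G_{k+1}p^{k+1}+t^{-3/2}f\cdot(a,e_AU).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{dq}
\p_q\cG^{\mu\nu}=at^{-3/2}f,\qquad\p_q\cG^{0\nu}=\dl t^{-3/2}f.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Phi}, $h=at^{-3/2}f$ and $\p_qh=a\dl t^{-3/2}f$. In \eqref{full} we express $Y_i$ through the $\dl^{-1/2}e_A$ and symmetrize. The first order terms so produced are of the form allowed in \eqref{wave}. We get $\cG^{00}=-\dl$, because $h^{00}=0$. The quantities
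\[
\cG^{01}-1,\qquad\dl^{-1/2}\cG^{0A},\qquad\cG^{AB}-\delta_{AB},\qquad\dl^{1/2}\cG^{1A},\qquad\dl\cG^{11}
\]
are linear in $h$, with coefficients depending smoothly on $\om$. This proves \eqref{dq}, and all of \eqref{coef} except the formulas for $\cG^{1A}$ and $\cG^{11}$.

Let $j=\lceil(k+1)/2\rceil$. Then $a^j\le\dl^{1/2}$, and $b$ is $\lambda^j$ times a smooth function. The coefficient $\dl^{1/2}\cG^{1A}$ involves only the part of $h^{i\beta}\ho_\beta$ orthogonal to $\om$. By \eqref{Phi} this part equals $b(\lambda,\om)+a\dl^{1/2}t^{-3/2}f=\dl^{1/2}t^{-3/2}f$, as required.

For $\cG^{11}$, Taylor's formula gives
\[
\dl\cG^{11}=G(\lambda,\om)+a\dl^{1/2}r^{-3/2}N+a\dl t^{-3/2}f,\qquad
N=v_i\frac{\p g^{\al\beta}}{\p(\p_i\phi)}(0,\lambda\ho)\ho_\al\ho_\beta .
\]
Differentiating \eqref{Gb} along the sphere in the direction $v$, with $\lambda$ fixed, we find
\[
\lambda N=v\cdot\slashed\nabla G-2v\cdot b .
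\]
So $N$ is $\lambda^{j-1}$ times a linear form in $v$ with coefficients smooth in $(\lambda,\om)$. The middle term above is therefore $a^j\dl^{1/2}t^{-3/2}f\cdot(e_AU)=\dl t^{-3/2}f\cdot(e_AU)$. Finally, $\dl^{-1}G(\lambda,\om)=\theta t^{-3(k+1)/2}G_{k+1}p^{k+1}+at^{-3/2}f$.
\end{proof}

Writing out $e_A=\dl^{1/2}r^{-1}\Om_A$ in \eqref{wave}, we obtain the transport form of the equation:
\begin{gather}
(2\p_s-\dl L)q+\theta t^{-3(k+1)/2}G_{k+1}p^{k+1}\p_sp=t^{-3/2}(R_1+R_2),\label{tr}\\
R_1=\si f\cdot(p,\ \p_sp,\ \Om p,\ \p_sq,\ \Om U\,\p_sp),\qquad R_2=\dl f\cdot(\Om^{\le2}U,\ \Om^{\le1}q).\label{R}
\end{gather}
Since $\p_sq=Lp$, the first term of \eqref{tr} also equals $L(2p-\dl q)$.

\section{On the outgoing constraints}\label{S3}

In this section $t=1$, and $O(\cdot)$ refers to $-3\le s\le0$. By \eqref{data2} and the equation, all space-time derivatives satisfy
\begin{equation}\label{tail}
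|\p^\al\phi(1,x)|\le C_\al a\dl\qquad\text{for }r\le1-\dl,
\end{equation}
and they vanish there if $\phi_2=0$. We have $U=r^{3/2}\phi_0=O(1)$, $\dl q=O(1)$, and
\begin{equation}\label{LL}
L\phi=a\dl r^{-3/2}\Big(q-\frac{3U}{2r}\Big),\qquad L^2\phi=a\dl r^{-3/2}\Big(Lq-\frac{3q}r+\frac{15U}{4r^2}\Big).
\end{equation}

\begin{lemma}\label{Ldata}
Condition \eqref{first} is equivalent to $L^2\phi|_{t=1}=O(a)$. In particular it follows from \eqref{second}. It implies $|Z^IW|\le C_I$ at $t=1$ for all $I$. If $\phi$ and $L\phi$ are $o(a\dl)$ on the initial shell, then $L^2\phi=o(a)$ there.
\end{lemma}

\begin{proof}
By \eqref{LL}, the two conditions mean $q=O(1)$ and $\dl Lq=O(1)$, respectively. The first implies the second by \eqref{tr}. The same equation gives $\dl Lq=o(1)$ if $U$ and $q$ are $o(1)$. It also expresses $\dl LW$ through the $(\p_s,\Om)$-derivatives of $W$. So $q=O(1)$ implies $(\dl L)^jW=O(1)$ by induction on $j$, and this bounds $Z^IW$.

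Conversely, let $\dl Lq=O(1)$. As $U$ and $\dl q$ are $O(1)$, \eqref{Phi} gives $h=O(a)$ and
\[
h^{\al\beta}\ho_\al\ho_\beta=G(\lambda,\om)+O(a\dl)+O(a\dl)q,\qquad G(\lambda,\om)=O(\dl).
\]
Hence \eqref{full} reads $2\p_sq=O(1)+O(a)q+O(a)\p_sq$. Integrating from $s=0$, we see that $q=O(\gamma)$ implies $q=O(1+a\gamma)$. We start from $\gamma=\dl^{-1}$ and repeat this $m_0$ times.
\end{proof}

\begin{lemma}\label{Lexist}
For every $\phi_0$ there are data \eqref{data2} with $L^2\phi|_{t=1}=O(a\dl)$, and data \eqref{data} with $L^2\phi|_{t=1}=O(a\si)$. They can be taken radial if $\phi_0$ is radial and \eqref{eq} is rotation invariant.
\end{lemma}

\begin{proof}
The function $U=r^{3/2}\phi_0$ is given, and we have to choose $q$. Regard $R_1$ as an operator $R_1[q]$. Put $q^{(0)}=-\frac\theta{2(k+2)}G_{k+1}p^{k+2}$ and solve successively
\[
2\p_sq^{(j+1)}=2\p_sq^{(0)}+R_1[q^{(j)}],\qquad q^{(j+1)}|_{s=0}=0 .
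\]
By induction, $q^{(j)}=O(1)$, $\p_sq^{(j)}$ is supported in $-1\le s\le0$, and $q^{(j+1)}-q^{(j)}=O(\si^{j+1})$. For $q=q^{(j)}$, \eqref{tr} gives $\dl Lq=O(\si^{j+1}+\dl)$, so $L^2\phi=O(a\si^{j+1}+a\dl)$.

The function $\p_t\phi=ar^{-3/2}(\dl q-p)$ has the form \eqref{data2} on $-3\le s\le0$, with $\phi_2$ any bounded family of smooth functions equal to $r^{-3/2}q(-1,\om)$ near $r=1$. For the first assertion take $j=m_0$. For the second take $j=0$, where $q(-1,\om)=0$. In the radial case the equation does not involve $\om$, so we may freeze $\om$ in the functions $f$.
\end{proof}

\section{Bootstrap assumptions in $\cA$ and energy estimates}\label{S4}

Fix any integer $n\ge m_0+6$. For some $T<T_\dl$ and all $t\le T$ we assume
\begin{equation}\label{BA}
|Z^{\le n}W|\le M\ \text{ in }\cA,\qquad|\cG^{11}|\le\tfrac14t^{-3/2}\ \text{ on }s=s_-(t).\tag{$\star$}
\end{equation}
The constant $M$ is chosen in Section \ref{S5}. Constants $C_M$ may depend on $M$ and $n$, and $\dl$ is small depending on $M$ and $n$. We write $eV=(e_\mu V)_\mu$ and $\bar eV=(e_0V,e_2V,\dots,e_7V)$.

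\begin{lemma}\label{Lcomm}
Under \eqref{BA}, for $|I|\le2n$,
\[
|\cP Z^IU|\le C_M\big(t^{-1}|\bar eZ^{\le2n}U|+t^{-3/2}|\p_sZ^{\le2n}U|+t^{-3/2}|Z^{\le2n}U|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{coef},
\[
\cP=2L\p_s-\dl L^2+\dl r^{-2}\Delta_\om+t^{-3/2}f^{\mu\nu}e_\mu e_\nu,\qquad f^{00}=0 .
\]
Let $\hat Z^I$ be obtained from $Z^I$ by replacing each $D$ with $D+1$, and apply it to \eqref{wave}. We have $(D+1)L=LD$ and $(D+1)L^2=L^2(D-1)$. So the first term of $\cP$ produces no error. The errors from the second and third terms are bounded multiples of $\dl L^2Z^JU$ and $\dl r^{-2}\Delta_\om Z^JU$ with $|J|<|I|$. They are bounded by $Ct^{-1}|\bar eZ^{\le2n}U|$, since $\dl L^2=\dl\ell^{-1}L(D-1)$ and $\dl/\ell\le1/t$.

For $(\mu,\nu)\ne(0,0)$ we have $|e_\mu e_\nu V|\lesssim|eZ^{\le1}V|$. Hence the remaining errors, and the derivatives of the right side of \eqref{wave}, are bounded by sums of nonempty products $C_Mt^{-3/2}\prod_i|Z^{J_i}W|$, with $|J_i|\le2n$ and $\sum|J_i|\le2n+1$. At most one factor has order greater than $n$, and the others are controlled by \eqref{BA}.
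\end{proof}

\begin{proposition}\label{Pen}
Under \eqref{BA}, $|Z^{\le2n-2}U|\le C_M$ in $\cA\cap\{t\le T\}$.
\end{proposition}

\begin{proof}
Let $X=\rho e_0-e_1$, where $0<\rho\le1$ is a constant. For $V=Z^IU$ write $V_\mu=e_\mu V$ and
\[
J^\mu=\cG^{\mu\nu}V_\nu\,XV-\tfrac12X^\mu\cG^{\nu\nu'}V_\nu V_{\nu'},\qquad\cE=-J^0 .
\]
A computation gives
\begin{align*}
\cE&=\cG^{01}V_1^2-\dl V_0V_1+\cG^{0A}V_1V_A+\frac\rho2\big(\dl V_0^2+\cG^{11}V_1^2+2\cG^{1A}V_1V_A+\cG^{AB}V_AV_B\big),\\
J^1&=\Big(\rho\cG^{01}-\frac\dl2\Big)V_0^2+\rho\cG^{11}V_0V_1+(\rho\cG^{1A}+\cG^{0A})V_0V_A-\frac12\cG^{11}V_1^2+\frac12\cG^{AB}V_AV_B .
\end{align*}
By \eqref{coef} we can take $\rho=\rho(M)$ small, and then $\dl$ small, so that
\begin{equation}\label{pos}
\cE\ge\frac12V_1^2+\frac\rho4\Big(\dl V_0^2+\sum_AV_A^2\Big),\qquad J^1\ge\frac\rho4|\bar eV|^2-|\cG^{11}|V_1^2 .
\end{equation}

The divergence of $J$ is
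\[
e_\mu J^\mu=\cP V\,XV+(e_\mu\cG^{\mu\nu})V_\nu XV-\tfrac12(X\cG^{\mu\nu})V_\mu V_\nu+\frac{\rho-\dl}r\cG^{A\nu}V_AV_\nu .
\]
By \eqref{BA}, $|e_1\cG|+|e_A\cG|\le C_Mt^{-3/2}$. The components $LU=q$, $Lp=\p_sq$ and $Le_AU=e_Aq-r^{-1}e_AU$ of $LW$ are bounded, while $|Lq|\le M/\ell$. So \eqref{dq} gives
\[
|L\cG^{0\nu}|\le C_Mt^{-3/2},\qquad|L\cG^{\mu\nu}|\le C_M\beta(t),\qquad\beta(t):=t^{-3/2}(1+a/\ell).
\]
For $\mu,\nu\ne0$ we have $|V_\mu V_\nu|\le C_M\cE$. Therefore
\[
|e_\mu J^\mu-\cP V\,XV|\le C_M\big(|\bar eV|^2+\beta\cE\big).
\]

Multiply by $e^{Ks}$, $K\ge1$, and integrate over $[s_-(t),0]\times\mathbb S^3$ with the measure $ds\,d\om$. The terms $e_AJ^A$ integrate to zero, and $V$ vanishes for $s\ge0$. We obtain
\begin{align*}
\frac d{dt}\int e^{Ks}\cE+K\int e^{Ks}J^1&+\int_{s=s_-(t)}e^{Ks}\big(\tfrac12t^{-3/2}\cE+J^1\big)d\om\\
&\le\int e^{Ks}\big(|\cP V||XV|+C_M|\bar eV|^2+C_M\beta\cE\big).
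\end{align*}
The boundary term is nonnegative by \eqref{pos} and \eqref{BA}. Sum over $|I|\le2n$, and put $y(t)=\sum_I\int e^{Ks}\cE$. By Lemma \ref{Lcomm}, \eqref{pos} and Poincar\'e's inequality in $s$,
\[
y'+\Big(\frac{K\rho}4-C_M\Big)\sum_I\int e^{Ks}|\bar eZ^IU|^2\le C_{M,K}\,\beta y .
\]
Choose $K=K(M)$ so that the second term is nonnegative. We have $\int_1^\infty\beta\,dt\lesssim1+a|\ln\dl|\lesssim1$, and $y(1)\le C_M$ by Lemma \ref{Ldata}. So $y\le C_M$. This bounds $\p_sZ^{\le2n}U$ in $L^2(ds\,d\om)$. Integration in $s$ and the embedding $H^2(\mathbb S^3)\subset L^\infty$ finish the proof.
\end{proof}

\section{Global estimates of the solution in $\cA$}\label{S5}

Let $P$ solve the Burgers equation
\begin{equation}\label{Burgers}
2LP+\theta t^{-3(k+1)/2}G_{k+1}P^{k+1}\p_sP=0,\qquad P|_{t=1}=\p_s\phi_0 .
\end{equation}
Thus $P(t,s,\om)=\p_s\phi_0(y,\om)$, where
\begin{equation}\label{char}
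s=y+\vartheta(t)G_{k+1}(\om)(\p_s\phi_0)^{k+1}(y,\om),\qquad\vartheta(t)=\frac\theta{3k+1}\big(1-t^{-(3k+1)/2}\big).
\end{equation}
We have $\p s/\p y\ge1-\theta\cM_k$. This is bounded below by a positive constant for small $\dl$, because either $\theta\to0$, or $\theta=1$ and $\limsup\cM_k<1$. All $D^j\vartheta$ are bounded. So $P$ is globally smooth, and
\begin{equation}\label{Pb}
|Z^IP|\le C_I,\qquad\operatorname{supp}P\subset\{-1\le s\le0\},\qquad\int P\,ds=0 .
\end{equation}

\begin{lemma}\label{Lin}
Let $w(t)>0$ satisfy $w(t')\lesssim w(t)$ for $|t-t'|\le2\dl$. Suppose that $V=0$ for $s\ge0$, that $|Z^{\le j}(2\p_s-\dl L)V|\le w$ in $\cA\cap\{t\le T\}$, and that the $(\p_s,\Om)$-derivatives of $V$ of order at most $j$ are bounded by $w(1)$ at $t=1$. Then $|Z^{\le j}V|\le C_jw$ in $\cA\cap\{t\le T\}$.
\end{lemma}

\begin{proof}
Let $V'=L^i\p_s^{i'}\Om^lV$ have total order at most $j$. Then $|(2\p_s-\dl L)V'|\lesssim w\ell^{-i}$. At $t=1$ we use $\dl L=2\p_s-(2\p_s-\dl L)$ repeatedly and find $|V'|\lesssim w(1)\dl^{-i}$. Now follow the integral line of $2\p_s-\dl L$ from a point of $\cA$. Along it $s$ increases and $t$ decreases, so it stays in $\cA$ until it meets $s=0$ or $t=1$. On the way $s$ changes by at most $3$ and $t$ by at most $2\dl$, so $w$ and $\ell$ change by bounded factors. Hence $|V'|\lesssim w\ell^{-i}$.
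\end{proof}

\begin{proposition}\label{PA}
For every $n$ there are $C_n,\dl_n>0$ such that, for $\dl\le\dl_n$, in all of $\cA$,
\[
|Z^{\le n}W|\le C_n,\qquad|Z^{\le n}(p-P)|\le C_n\si .
\]
\end{proposition}

\begin{proof}
We may assume $n\ge m_0+6$. For $M$ large, \eqref{BA} holds strictly at $t=1$ by Lemma \ref{Ldata} and \eqref{coef}. It suffices to improve \eqref{BA} on $[1,T]$.

\emph{Step 1: bounds for $q$ that depend on $M$.} Let $Q_j=\sup|Z^{\le j}q|$ over $\cA\cap\{t\le T\}$. As $q=\ell^{-1}DU$, Proposition \ref{Pen} gives $Q_{2n-3}\le C_M\dl^{-1}$. Let $j\le2n-4$. In each term of $Z^{\le j}(R_1+R_2)$, at most one derivative of $q$ has order greater than $n$. The other factors are bounded by \eqref{BA} and Proposition \ref{Pen}. Hence $|Z^{\le j}(R_1+R_2)|\le C_M\si(1+Q_{j+1})$, and Lemma \ref{Lin} applied to \eqref{tr} yields
\[
|Z^{\le j}q|\le C_M(1+\si Q_{j+1})t^{-3/2}.
\]
After $m_0$ steps we have $Q_{2n-3-m_0}\le C_M$. Since $2n-3-m_0\ge n+3$,
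\begin{equation}\label{step1}
|Z^{\le n+2}(R_1+R_2)|\le C_M\si,\qquad|Z^{\le n+2}q|\le C_Mt^{-3/2}.
\end{equation}

\emph{Step 2: comparison with $P$.} Subtract \eqref{Burgers} from \eqref{tr}, using $\p_sq=Lp$ and $\dl Lq=\dl\ell^{-1}Dq$. Apply the operators $\hat Z^I$ from the proof of Lemma \ref{Lcomm}, with $|I|\le n+1$. By \eqref{Pb}, \eqref{step1} and Proposition \ref{Pen},
\[
\Big|\big(2L+\theta t^{-3(k+1)/2}G_{k+1}P^{k+1}\p_s\big)Z^I(p-P)\Big|\le C_Mt^{-3/2}\Big(|Z^{\le n+1}(p-P)|+\si+\frac\dl\ell\Big).
\]
At $t=1$ we have $|Z^I(p-P)|\le C_M\dl$, because $p-P=\p_s((r^{3/2}-1)\phi_0)$ there and $D(p-P)=\ell(\p_sq-LP)$. The backward characteristics \eqref{char} stay in $\cA$. Gronwall's inequality gives
\begin{equation}\label{step2}
|Z^{\le n+1}(p-P)|\le C_M\si .
\end{equation}

\emph{Step 3: bounds that do not depend on $M$.} Take $\dl$ so small that $C_M\si\le1$ in \eqref{step1} and \eqref{step2}. Then $|Z^{\le n+1}p|\le C$ with $C$ independent of $M$. Integration in $s$ gives such a bound for $Z^{\le n+1}U$, and Lemma \ref{Lin} applied to \eqref{tr} gives one for $Z^{\le n}q$. So $|Z^{\le n}W|\le C_0$ with $C_0$ independent of $M$, and we choose $M\ge2C_0$. On $s=s_-(t)$ we have $P=0$. There $|p|+|e_AU|\le C_M\si$, and \eqref{coef} gives $|\cG^{11}|\le C_M\si t^{-3/2}$. Thus \eqref{BA} is improved for small $\dl$.
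\end{proof}

\section{Estimates on the cone $\cC$}\label{S6}

For $w=w(t)>0$ we write $V\in\cO(w)$ in $\cA$, or on $\cC$, if for every $I$ there are $C_I,\dl_I>0$ such that $|Z^IV|\le C_Iw$ on that set for $\dl\le\dl_I$. On $\cC$ this includes the transversal derivatives $\p_s^i$. We write $V\in\cO_j(w)$ if $\Lb^iV\in\cO(w)$ on $\cC$ for all $i\le j$, and we put $\cO_\infty=\bigcap_j\cO_j$. Only finitely many of these bounds enter Proposition \ref{Pflux}, so one smallness condition on $\dl$ suffices in the end.

Weights multiply under products. The fields $Z$ and $\dl\p_\al$ preserve each class, and $L$ maps $\cO_j(w)$ to $\cO_j(w/\ell)$. By Proposition \ref{PA}, $W$ and all admissible functions of $W$ are in $\cO(1)$ in $\cA$. Integration in $t$ gives the following rule on $\cC$. If the $(\p_s,\Om)$-derivatives of $V$ at $t=1$ are bounded by multiples of $\gamma$, then
\begin{equation}\label{out}
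LV\in\cO(w)\quad\Longrightarrow\quad V\in\cO\Big(\gamma+\int_1^\infty w\,dt+\sup_t\ell w\Big).
\end{equation}
Finally we set
\[
\Lambda=\frac{\vk}{a\dl^{1/2}}\le\frac1\dl,\qquad w_0=e^{-(t-1)/\dl},\qquad w_1=1+\Lambda w_0 .
\]

\begin{lemma}\label{L61}
In $\cA$ we have $Lq\in\cO(w_1)$. On $\cC$ we have $p\in\cO(\dl)$ and $Lp\in\cO(\dl w_1)$.
\end{lemma}

\begin{proof}
By \eqref{second}, \eqref{tail} and \eqref{LL}, $Lq=O(1+\Lambda)$ at $t=1$. Apply $L$ to \eqref{tr}. When it falls on a $(\p_s,\Om)$-derivative of $U$, the result is in $\cO(1)$. The terms that depend on $q$, apart from the first, carry a factor $\si$ or $\dl$. So $Lq\in\cO(w)$ implies $(2\p_s-\dl L)Lq\in\cO(1+\si w)$, and Lemma \ref{Lin} then gives $Lq\in\cO(w_1+\si w)$. We start from $w=\dl^{-1}$ and iterate $m_0$ times.

On $\cC$ we have $p=p-P\in\cO(\si)$. Suppose $p\in\cO(\gamma)$ with a constant $\gamma\le\si$. Then $\p_sq=Lp\in\cO(\gamma/\ell)$, and \eqref{tr} gives
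\[
L(2p-\dl q)\in\cO\big(t^{-3/2}(\dl+\si\gamma+\si\gamma/\ell)\big).
\]
Since $p=0$ near $s=-2$ at $t=1$, \eqref{out} yields $p\in\cO(\dl+\si|\ln\dl|\gamma)$. Iteration gives $p\in\cO(\dl)$. Now \eqref{tr} reads $(2-\si t^{-3/2}f)\p_sq-\dl Lq\in\cO(\dl)$, so $Lp\in\cO(\dl w_1)$.
\end{proof}

Differentiating \eqref{eq} gives a system
\begin{equation}\label{sys}
g^{\al\beta}(\Phi)\p^2_{\al\beta}\Phi=Q(\Phi)(\p\Phi,\p\Phi),
\end{equation}
where $Q$ is quadratic in $\p\Phi$ with coefficients smooth in $\Phi$.

\begin{lemma}\label{L62}
We have $\Phi\in\cO_\infty(a\dl t^{-3/2})$ and $\p\Phi\in\cO_\infty(a\dl t^{-3/2}w_1)$. If $\phi_2=0$, then also $\phi\in\cO_\infty(a\dl\si t^{-3/2})$ and $\p\phi\in\cO_\infty\big(a\dl t^{-3/2}(\si+w_0)\big)$.
\end{lemma}

\begin{proof}
Let $\psi=r^{3/2}\Phi/(a\dl)$. We show by induction on $j$ that
\begin{equation}\label{ind}
\psi\in\cO_j(1),\qquad L\psi\in\cO_j(w_1).
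\end{equation}
For $j=0$ this follows from \eqref{Phi} and Lemma \ref{L61}. By \eqref{box} and \eqref{sys},
\[
L\Lb\psi=r^{-2}(\Delta_\om-\tfrac34)\psi+\frac{r^{3/2}}{a\dl}\big(h^{\al\beta}(\Phi)\p^2_{\al\beta}\Phi-Q(\Phi)(\p\Phi,\p\Phi)\big).
\]
Assume \eqref{ind}, and suppose that $\Lb\psi\in\cO_j(\gamma)$ with a constant $\gamma\ge1$. This is true for $\gamma=\dl^{-1}$. Then $h$ and $\dl\p\Phi$ belong to $\cO_j(a\dl t^{-3/2})$, while $\p\Phi$ and $\dl\p^2\Phi$ belong to $\cO_j(a\dl t^{-3/2}(\gamma+w_1))$. Hence
\begin{equation}\label{LLb}
L\Lb\psi\in\cO_j\big(t^{-3/2}(1+a\gamma+aw_1)\big).
\end{equation}
Both $\int_1^\infty t^{-3/2}w_1dt$ and $\sup\ell t^{-3/2}w_1$ are bounded, because $\Lambda\dl\le1$. So \eqref{out} and \eqref{tail} give $\Lb\psi\in\cO_j(1+a\gamma)$. After $m_0$ iterations we reach $\gamma=1$. Then \eqref{LLb} gives $L\Lb\psi\in\cO_j(w_1)$. This proves \eqref{ind} for $j+1$, and the first assertion follows.

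Now let $\phi_2=0$. By \eqref{Pb}, $U=\int_0^s(p-P)\,ds'$ for $s\le-1$, so $U\in\cO(\si)$ on $\cC$. By \eqref{tr}, the function
\[
\tilde q=q+\frac\theta{2(k+2)}t^{-3(k+1)/2}G_{k+1}p^{k+2}
\]
satisfies $(2\p_s-\dl L)\tilde q\in\cO(\si)$ in $\cA$. Lemma \ref{Lin} gives $\tilde q\in\cO(\si+w_0)$, so $LU\in\cO(\si+w_0)$ on $\cC$. By the first assertion and $\dl w_1\le2$,
\[
L\Lb U-r^{-2}(\Delta_\om-\tfrac34)U=\frac{r^{3/2}}{a\dl}h^{\al\beta}\p^2_{\al\beta}\phi\in\cO_\infty(\si t^{-3/2}).
\]
All initial values on $\cC$ vanish. So $U\in\cO_j(\si)$ implies $L\Lb U\in\cO_j(\si t^{-3/2})$, and then $U\in\cO_{j+1}(\si)$ by \eqref{out}. Thus $U\in\cO_\infty(\si)$ and $LU\in\cO_\infty(\si+w_0)$, which gives the second assertion.
\end{proof}

From now on $\Gamma$ denotes any of the fields
\[
\dl\p_\al,\qquad\Om_{ij},\qquad S=(t-2)\p_t+r\p_r,\qquad H_i=(t-2)\p_i+x^i\p_t .
\]
The commutators $[\Gamma,\p_\al]$ are constant combinations of the $\p_\beta$. Also $[\Box,S]=2\Box$, and the other fields commute with $\Box$. Define the flux
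\[
\cF[v]=\sum_{|I|\le8}\int_\cC\big(|L\Gamma^Iv|^2+r^{-2}|\Om\Gamma^Iv|^2+|h||\p\Gamma^Iv|^2\big)r^3\,d\om\,dt .
\]

\begin{proposition}\label{Pflux}
We have $\cF[\Phi]\lesssim\eta^2\dl^2$. In case {\rm(b)} of Theorem \ref{T2}, also $\cF[\phi]\lesssim\dl^4$.
\end{proposition}

\begin{proof}
Write
\[
S=\frac{t-2+r}2L+\frac{t-2-r}2\Lb,\qquad H_i=\om_i\Big(\frac{t-2+r}2L-\frac{t-2-r}2\Lb\Big)+\frac{t-2}r\slashed\nabla_i .
\]
Here $t-2+r=2(t-1)+\dl s\in\cO_\infty(\ell)$, and the other coefficients are in $\cO_\infty(1)$. So every $\Gamma$ preserves $\cO_\infty(w)$.

Suppose that $v\in\cO_\infty(\gamma t^{-3/2})$ and $\p v\in\cO_\infty((\gamma+\gamma'w_0)t^{-3/2})$, with constants $\gamma,\gamma'$. Then $|\p\Gamma^Iv|\lesssim(\gamma+\gamma'w_0)t^{-3/2}$ on $\cC$. For $t\ge2$ we also have $|L\Gamma^Iv|+r^{-1}|\Om\Gamma^Iv|\lesssim\gamma t^{-5/2}$. Since $|h|\lesssim t^{-3/2}$, it follows that $\cF[v]\lesssim\gamma^2+\dl\gamma'^2$. By Lemma \ref{L62} we can take $(\gamma,\gamma')=(a\dl,\vk\dl^{1/2})$ for $v=\Phi$. In case (b) we can take $(\gamma,\gamma')=(a\dl\si,a\dl)$ for $v=\phi$, and there $a\le\dl^{1/2}$.
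\end{proof}

\section{Global existence in $\cB$ and the proofs of Theorems \ref{T1} and \ref{T2}}\label{S7}

Set
\[
\tau=\dl+|t-2|,\qquad d=\dl+\big||t-2|-r\big| .
\]
The usual identities for the Lorentz and scaling fields, together with the fields $\dl\p_\al$, give
\begin{equation}\label{dG}
d\,|\p V|\lesssim|\Gamma V| .
\end{equation}
In $\cB$ we have $1+t-r\lesssim1+d$, and therefore
\begin{equation}\label{dd}
d^{-1}(1+t-r)^{1/2}\lesssim\dl^{-1}.
\end{equation}
The ball $\{r\le\tau/2\}$ lies in $\cB$. In it $d\ge\tau/2$ and $1+t-r\sim t$. Define
\[
E[v](t)=\sum_{|I|\le8}\|\p\Gamma^Iv(t,\cdot)\|_{L^2(r\le t-2\dl)},\qquad[v](t,r)=\sum_{|I|\le8}\|(\Gamma^Iv)(t,r\,\cdot)\|_{L^2(\mathbb S^3)}.
\]
Let $E_*=M_0\eta\dl$ with $M_0\ge1$, and put
\[
\Theta(t)=E_*\tau^{-2}+\sup_{\tau/2\le r\le t-2\dl}d^{-1}[\Phi](t,r).
\]
For some $T<T_\dl$ we make the bootstrap assumptions
\begin{equation}\label{BB}
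E[\Phi]\le E_*\ \text{ on }[1,T],\qquad\int_1^T\Theta\,dt\le1 .
\end{equation}
In this section the implicit constants do not depend on $M_0$, and $\dl$ is small depending on $M_0$.

\begin{lemma}\label{Lpt}
Under \eqref{BB}, for $t\le T$ we have in $\cB$
\begin{align}
[\Phi]&\lesssim E_*\,r^{-1}t^{-1/2}(1+t-r)^{1/2},\label{p1}\\
|\Gamma^{\le5}\Phi|&\lesssim E_*(r+\tau)^{-1}t^{-1/2}(1+t-r)^{1/2}\lesssim M_0\eta .\label{p2}
\end{align}
Moreover, for any smooth $v$,
\begin{equation}\label{p3}
\|\Gamma^{\le8}\Phi\|_{L^2(r\le\tau/2)}\lesssim E_*\tau,\qquad\|\p\Gamma^{\le5}v\|_{L^\infty(r\le\tau/2)}\lesssim\tau^{-2}E[v].
\end{equation}
\end{lemma}

\begin{proof}
We integrate in $r$ from $\cC$, and use the Cauchy--Schwarz inequality and $\int_r^ty^{-3}dy\le(t-r)/(r^2t)$. This gives
\begin{equation}\label{trace}
[v](t,r)\lesssim[v](t,t-2\dl)+r^{-1}t^{-1/2}(t-r)^{1/2}E[v](t).
\end{equation}
With Lemma \ref{L62} this proves \eqref{p1}, and the first bound in \eqref{p3} follows by integration. In the ball $r\le\tau/2$, the scaled Sobolev inequality and \eqref{dG} give
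\[
\|V\|_{L^\infty}\lesssim\tau^{-2}\sum_{j\le3}\tau^j\|\p^jV\|_{L^2}\lesssim\tau^{-2}\|\Gamma^{\le3}V\|_{L^2}.
\]
This proves the second bound in \eqref{p3}, and \eqref{p2} in the ball. Outside the ball, \eqref{p2} follows from \eqref{p1} and $H^2(\mathbb S^3)\subset L^\infty$.
\end{proof}

\begin{lemma}\label{LE}
Under \eqref{BB}, for $v=\Phi$ and for $v=\phi$,
\[
E[v](t)^2\lesssim E[v](1)^2+\cF[v],\qquad1\le t\le T .
\]
\end{lemma}

\begin{proof}
Let $F_I=g^{\al\beta}(\Phi)\p^2_{\al\beta}\Gamma^Iv$ with $|I|\le8$. Commute $\Gamma^I$ with \eqref{eq} or \eqref{sys}. Since $|\Gamma^{\le5}\Phi|$ is small, $|F_I|$ is bounded by terms
\[
|\Gamma^J\Phi||\p^2\Gamma^Kv|,\qquad|J|+|K|\le8,\quad|K|\le7,
\]
and, when $v=\Phi$, by terms
\[
(1+|\Gamma^{J_0}\Phi|)|\p\Gamma^J\Phi||\p\Gamma^K\Phi|,\qquad|J_0|+|J|+|K|\le8,\quad|J|\le4 .
\]
Apply \eqref{dG} to $\p^2\Gamma^Kv$ in the first kind and to $\p\Gamma^J\Phi$ in the second. Using \eqref{p2} again, we get
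\[
|F_I|\lesssim d^{-1}\sum_{|J|,|K|\le8,\ |J|+|K|\le9}|\Gamma^J\Phi||\p\Gamma^Kv| .
\]
In each term $|J|\le4$ or $|K|\le4$. For $r\ge\tau/2$ we bound the factor of lower order in $L^\infty(\mathbb S^3)$ by Sobolev's inequality. The $L^2$ norm of $F_I$ on this region is then $\lesssim\Theta E[v]$. In the ball, \eqref{p2} and \eqref{p3} bound it by a multiple of $E_*\tau^{-2}E[v]$. In the same way $|\p g|\lesssim d^{-1}|\Gamma\Phi|\lesssim\Theta$.

For $V=\Gamma^Iv$, integrate the identity
\[
\p_\al(g^{\al\beta}\p_\beta V\p_tV)-\tfrac12\p_t(g^{\al\beta}\p_\al V\p_\beta V)=F_I\p_tV+(\p_\al g^{\al\beta})\p_\beta V\p_tV-\tfrac12(\p_tg^{\al\beta})\p_\al V\p_\beta V
\]
over the part of $\cB$ before time $t$. On $\cC$, the Minkowski part of the flux density is $\frac12(|LV|^2+r^{-2}|\Om V|^2)$, and the rest is bounded by $C|h||\p V|^2$. Hence
\[
E[v](t)^2\lesssim E[v](1)^2+\cF[v]+\int_1^t\Theta\,E[v]^2,
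\]
and Gronwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{tail}, $E[\Phi](1)\lesssim a\dl$. Lemma \ref{LE} and Proposition \ref{Pflux} give $E[\Phi]\le C\eta\dl$ with $C$ independent of $M_0$. We fix $M_0\ge2C$, which improves the first assumption in \eqref{BB}.

For the second, note that
\[
\int_1^\infty\frac{dt}{\tau^2}\lesssim\dl^{-1},\qquad\int_1^\infty\frac{dt}{\tau^{3/2}}\lesssim\dl^{-1/2},\qquad\int_1^\infty\frac{dt}{\tau t^{1/2}}\lesssim|\ln\dl| .
\]
In case (a), \eqref{p1} and \eqref{dd} give $\int_1^T\Theta\,dt\lesssim M_0\eta|\ln\dl|$, which tends to zero.

In case (b) we have $E[\phi](1)=0$, so $E[\phi]\lesssim\dl^2$ by Lemma \ref{LE} and Proposition \ref{Pflux}. Then \eqref{trace} gives $[\phi]\lesssim a\dl\,r^{-1}t^{-1/2}(1+t-r)^{1/2}$. Integrating $\p_r|\Gamma^I\p\phi|^2$ from $\cC$ gives
\[
[\p\phi]^2\lesssim(a\dl)^2t^{-3}+r^{-3}E[\phi]E[\Phi]\lesssim(a\dl)^2t^{-3}+M_0\eta\,\dl^3r^{-3}.
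\]
Therefore $\int_1^T\Theta\,dt\lesssim M_0\eta+a|\ln\dl|+(M_0\eta)^{1/2}$, which again tends to zero.

So \eqref{BB} holds for all $T<T_\dl$ when $\dl$ is small. By \eqref{p2} and Proposition \ref{PA}, $\Phi$ is uniformly small. For fixed $\dl$ the derivatives of $\phi$ up to order three are bounded on $[1,T_\dl)\times\mathbb R^4$. Hence $T_\dl=\infty$.

In $\cA$, \eqref{decay} follows from \eqref{Phi} and Proposition \ref{PA}. In $\cB\cap\{t\ge3\}$ it follows from \eqref{p2} and $(1+d)|\p\phi|\lesssim|\Gamma^{\le1}\Phi|$. In $\cB\cap\{t\le3\}$, \eqref{p2} gives $|\p\phi|\lesssim\eta\dl/(r+\dl)$, and integration in $r$ from $\cC$ gives $|\phi|\lesssim\eta\dl|\ln\dl|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $k=1$ in Theorem \ref{T2}. In case (i), Lemma \ref{Ldata} gives \eqref{second} with $\vk=\dl^{1/2-\ve}$. Case (ii) is case (b) with $\ve=\frac12$. If $\phi$ and $L\phi$ are $o(\dl^{3/2})$ at $t=1$, then $\cM_1\to0$, and $L^2\phi|_{t=1}=o(\dl^{1/2})$ by Lemma \ref{Ldata}.
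\end{proof}

\section{Blowup and the proof of Theorem \ref{T3}}\label{S8}

\subsection{Crossing of the outgoing characteristics}

We prove (i) by the method of characteristics for radial solutions, which goes back to John \cite{J}. Now $\theta\ge1$. Suppose that $T_\dl=\infty$ for arbitrarily small $\dl$. By uniqueness the solution is radial. Keep the notation \eqref{U}, and put
\[
z=\theta(t-1),\qquad\hat q=\p_zU=q/\theta,\qquad\nu=\dl\theta=a^{k+1}\to0 .
\]
Dividing \eqref{full} by $\theta$, we get
\begin{equation}\label{rad}
2c_1\p_s\hat q-\nu\p_z\hat q+c_2\p_sp=c_3,\qquad\p_zp=\p_s\hat q ,
\end{equation}
where the $c_i$ are smooth functions of $(z,s,U,p,\hat q)$. In \eqref{Phi} the difference $\Phi-(0,\lambda\ho)$ has size $a\nu$. Hence, as $\dl\to0$,
\[
c_1=1+o(1),\qquad c_2=G_{k+1}t^{-3(k+1)/2}p^{k+1}+o(1),\qquad c_3=o(1),
\]
where the errors tend to zero in $C^1$ on bounded sets of the five variables. Let $c=\frac12c_2+o(1)$ be the bounded root of $\nu c^2+2c_1c=c_2$. Put $\beta=2c_1+\nu c=2+o(1)$ and $X=\p_z+c\p_s$.

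Define coordinates $(z,y)$ by $\p s/\p z=c$ and $s|_{z=0}=y\in[-1,0]$. In them $X$ is the derivative in $z$, and $\p_y=\mu\p_s$, where $\mu=\p s/\p y$. As long as $c$ is smooth, $\mu=\exp\int\p_sc\,dz$ is positive. With $\zeta=Xp$, the system \eqref{rad} gives
\begin{equation}\label{rad2}
\beta\zeta-\nu X\hat q=c_3,\qquad\hat q_y=\mu\zeta-cp_y,\qquad X\mu=c_y .
\end{equation}

Fix $z_0>0$, and assume that $\mu+|\zeta|+|p_y|+|\hat q_y|\le M$ on $[0,z_1]\times[-1,0]$ for some $z_1\le z_0$. By \eqref{first} these quantities are bounded at $z=0$, uniformly in $\dl$. The functions $s,U,p,\hat q,\zeta$ vanish on $y=0$. So the five variables stay in a bounded set, on which $c$ is well defined. By \eqref{rad2}, $\nu X\hat q$ is bounded. It follows that $c_y$ is bounded, and that $\beta_y$, $\p_yc_3$, $\nu X\beta$ and $\nu Xc$ tend to zero uniformly as $\dl\to0$. Differentiating the first equation of \eqref{rad2} in $y$, once directly and once with the help of the second, we find
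\begin{align*}
X\big(p_y-\nu\beta^{-1}\hat q_y\big)&=(\beta^{-1})_y\,\nu X\hat q-\hat q_y\,\nu X(\beta^{-1})+(c_3/\beta)_y,\\
(\beta+\nu c)\zeta_y-\nu\mu X\zeta&=\p_yc_3-\beta_y\zeta+\nu c_y\zeta-p_y\,\nu Xc .
\end{align*}
Both right sides are $o(1)$ in the supremum norm. The first equation gives $p_y=\phi_0''(y)+o(1)$, hence $p=\phi_0'(y)+o(1)$. In the second, follow the integral curve along which $y$ increases and $z$ decreases, until it meets $y=0$ or $z=0$. This gives $|\zeta|\le\sup|\zeta(0,\cdot)|+o(1)$. The third equation of \eqref{rad2} now yields
\begin{equation}\label{mu}
\mu=1+\vartheta(t)\,G_{k+1}\,\p_y\big[(\phi_0')^{k+1}\big]+o(1),
\end{equation}
with $\vartheta(t)\le z/2$ as in \eqref{char}, and the second equation bounds $\hat q_y$. For small $\dl$ these bounds do not depend on $M$. Choosing $M$ large, we conclude that \eqref{mu} holds up to $z=z_0$. There
\[
\min_y\mu=1-\theta\cM_k\big(1-(1+z_0/\theta)^{-(3k+1)/2}\big)+o(1).
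\]

If $\theta=1$ and $\cM_k>1$, this is negative for large $z_0$ and small $\dl$. If $\theta\to\infty$, it tends to $1-\frac{3k+1}2\cM_kz_0$. Here $\cM_k>0$, since the derivative of the nonzero compactly supported function $(\phi_0')^{k+1}$ takes both signs. So the limit is negative for large $z_0$. Both cases contradict $\mu>0$. \qed

\subsection{Focusing of the incoming pulse}

For (ii) we use an equation that becomes linear after a change of variables:
\begin{equation}\label{ex}
-(1-|\nabla\phi|^2)\p_t^2\phi-2(1+\p_t\phi)\nabla\phi\cdot\nabla\p_t\phi+(1+\p_t\phi)^2\Delta\phi=0 .
\end{equation}
We take $\mathcal U=\{|\nabla\phi|<1,\ \p_t\phi>-1\}$ and divide by $1-|\nabla\phi|^2$. The equation is rotation invariant, and $G\equiv0$ because $-(1-\lambda^2)+2\lambda(1-\lambda)+(1-\lambda)^2=0$. Let $0\le F\in C_0^\infty(-1,0)$ and $v_1=\dl^{3/2}F(\frac{r-1}\dl)$, and take
\[
\phi|_{t=1}=0,\qquad\p_t\phi|_{t=1}=\frac{v_1}{1-v_1}.
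\]
These data have the form \eqref{data} with $\ve=\frac12$. At $t=1$ they satisfy $L\phi=O(\dl^{3/2})$ and $L^2\phi=2\p_r\p_t\phi=O(\dl^{1/2})$.

Suppose that the solution is global. Use $t'=t+\phi(t,x)$ as a new time, and define $v(t',x)=\phi(t,x)$. Then
\begin{equation}\label{lt1}
\p_{t'}v=\frac{\p_t\phi}{1+\p_t\phi}<1,
\end{equation}
and $(1+\p_t\phi)^3(-\p_{t'}^2+\Delta)v$ equals the left side of \eqref{ex}. So $v$ solves the free wave equation with data $(0,v_1)$ in each region $\{1\le t'\le T+\phi(T,x)\}$. The upper boundary of such a region is spacelike, so $v$ agrees there with the global free wave. That wave is bounded. Hence $\phi$ is bounded, and the regions exhaust $\{t'\ge1\}$.

By Poisson's formula in $\mathbb R^4$, for $y>1$,
\[
v(1+y,0)=-\frac12\int_0^1\frac{v_1(r)\,r^3}{(y^2-r^2)^{3/2}}\,dr .
\]
Differentiating in $y$ and setting $y=1+\dl$, we obtain
\[
\lim_{\dl\to0}\p_{t'}v(2+\dl,0)=\frac3{2^{7/2}}\int_{-1}^0\frac{F(s)}{(1-s)^{5/2}}\,ds .
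\]
Choose $F$ so that this number exceeds $1$. Then \eqref{lt1} fails for small $\dl$, so $T_\dl<\infty$. \qed

\subsection{Proof of Corollary \ref{C1}}

Let $k=\lfloor\frac1{1-\ve}\rfloor$, so that $\ve<\frac k{k+1}$. As $b=0$, statement (2) is condition \eqref{Nk}, and Theorem \ref{T2} gives (1).

If (2) fails, let $G_{j+1}$ be the first nonzero coefficient of $G$. Then $j<k$, so $\ve':=\frac j{j+1}\le\ve$. Choose a radial $\phi_0$ with $\cM_j>1$. Lemma \ref{Lexist}, applied with $(j,\ve')$ in place of $(k,\ve)$, completes it to radial data with $L^2\phi|_{t=1}=O(\dl)$. By Lemma \ref{Ldata} and Theorem \ref{T3}(i), $T_\dl<\infty$ for small $\dl$. The same data have the form \eqref{data2} with the exponent $\ve$, the profiles being multiplied by $\dl^{\ve-\ve'}$, and they satisfy \eqref{second} with $\vk=\dl^{1/2}$. So (1) fails. \qed

\begin{thebibliography}{99}

\bibitem{A} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

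\bibitem{AR} D. Alterman, J. Rauch, \emph{Nonlinear geometric optics for short pulses}, J. Differential Equations 178 (2002), 437--465.

\bibitem{CR} R. Carles, J. Rauch, \emph{Focusing of spherical nonlinear pulses in $\mathbb R^{1+3}$, II. Nonlinear caustic}, Rev. Mat. Iberoamericana 20 (2004), 815--864.

\bibitem{C1} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, EMS, Z\"urich, 2007.

\bibitem{C2} D. Christodoulou, \emph{The formation of black holes in general relativity}, EMS, Z\"urich, 2009.

\bibitem{DLY} B. Ding, Y. Lu, H. Yin, \emph{On the critical exponent $p_c$ of the 3D quasilinear wave equation $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data. I, global existence}, arXiv:2211.16153.

\bibitem{DXY} B. Ding, Z. Xin, H. Yin, \emph{Global smooth solutions to 4D quasilinear wave equations with short pulse initial data}, arXiv:2308.12511.

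\bibitem{DXY1} B. Ding, Z. Xin, H. Yin, \emph{On global smooth solutions to the 2D isentropic and irrotational Chaplygin gases with short pulse data}, arXiv:2204.05017.

\bibitem{DXY2} B. Ding, Z. Xin, H. Yin, \emph{Global smooth solutions of 2D quasilinear wave equations with higher order null conditions and short pulse initial data}, Sci. China Math. 69 (2026), 667--736; arXiv:2407.20939.

\bibitem{DXY3} B. Ding, Z. Xin, H. Yin, \emph{Blowup of smooth solutions to 2D quasilinear wave equations with higher-order null conditions and short pulse initial data}, arXiv:2610.18358.

\bibitem{H} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, Berlin, 1997.

\bibitem{J} F. John, \emph{Blow-up of radial solutions of $u_{tt}=c^2(u_t)\Delta u$ in three space dimensions}, Mat. Apl. Comput. 4 (1985), 3--18.

\bibitem{K} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985), 321--332.

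\bibitem{KR} S. Klainerman, I. Rodnianski, \emph{On the formation of trapped surfaces}, Acta Math. 208 (2012), 211--333.

\bibitem{Li} H. Lindblad, \emph{On the lifespan of solutions of nonlinear wave equations with small initial data}, Comm. Pure Appl. Math. 43 (1990), 445--472.

\bibitem{LY} Y. Lu, H. Yin, \emph{On the critical exponent $p_c$ of the 3D quasilinear wave equation $-(1+(\p_t\phi)^p)\p_t^2\phi+\Delta\phi=0$ with short pulse initial data. II, shock formation}.

\bibitem{MPY} S. Miao, L. Pei, P. Yu, \emph{On classical global solutions of nonlinear wave equations with large data}, arXiv:1407.4492.

\bibitem{MY} S. Miao, P. Yu, \emph{On the formation of shocks for quasilinear wave equations}, Invent. Math. 207 (2017), 697--831.

\bibitem{WW} J. Wang, C. Wei, \emph{Global existence of smooth solution to relativistic membrane equation with large data}, Calc. Var. Partial Differential Equations 61 (2022).

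\end{thebibliography}

\end{document}
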